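# Bounded-Rate Multi-Mode Systems with Dwell Time or Sampling Are Undecidable in the Plane

Claude

*Autonomous unpublished manuscript*

## Abstract

In a bounded-rate multi-mode system, a scheduler switches freely among finitely many modes, and an environment picks the rate of the continuous variables from a polytope attached to the current mode. When switching may be arbitrarily fast, schedulability and robust reachability in a convex safety set are co-NP complete. We settle both problems for schedulers that must respect a minimum dwell time. They are undecidable already for two variables, a convex polygon as safety set, and modes in which only the speed is uncertain. With a fixed sampling period, schedulability and reachability with a given tolerance are undecidable for two variables and a square safety set. The dimension is optimal, since these problems are decidable for one variable. We also show that, in every dimension, an arbitrarily small relaxation of the safety set allows controller synthesis in exponential time.

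## 1. Introduction

Hybrid automata [1] model digital controllers acting on continuous plants, but their reachability problem is undecidable even under strong restrictions [9]. Much work has therefore gone into fragments that can still be analyzed. Multi-mode systems are among the smallest. They have no guards, resets or control graph: a scheduler switches freely among finitely many motion primitives, and the only constraint is a global convex safety set.

In a *bounded-rate multi-mode system* (BMS), each mode has a polytope of rate vectors. The scheduler names a mode and a duration, and the environment names the rate. Alur, Trivedi, and Wojtczak [3] solved the case of one rate per mode in polynomial time. Alur et al. [2] proved that schedulability, the problem of staying safe forever, is co-NP complete for BMS. Bhave et al. [5] proved the same for robust reachability, the problem of approaching a target with arbitrary precision.

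These algorithms let the scheduler switch as fast as it likes. An implemented controller must stay in a mode for a minimum *dwell time*, or act only at multiples of a *sampling period*. With finitely many rates per mode, sampling leaves finitely many reachable states, and the problems are EXPTIME-complete [2, 5]. For dwell time, Bhave et al. proved EXPTIME-hardness for finite rate sets and decidability for BMS with positive rates. Their introduction also announces undecidability when the safety set is dropped, so that the variables are unbounded. The case of a general BMS in a bounded convex safety set remained open.

Our key result is that this case is undecidable, already in the plane. The reduction needs very little uncertainty: the direction of every mode is known exactly, and its speed is known up to an arbitrarily small relative error. Sampled control is also undecidable in the plane, even when the safety set is a square.

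**Example 1.** Take one variable, the safety set $[0,3]$, the starting state $0$, and three modes with rate sets $[2,3]$, $\{-2\}$ and $\{-3\}$. Suppose the sampling period is $1$. If the environment uses only extreme rates, the scheduler can always return to $0$. The rate $5/2$, however, forces the run $0,\,5/2,\,1/2$, after which no move is safe. So the reduction to extreme rates that underlies [2, 5] fails. With dwell time $1$ the scheduler wins, since it can hold the second mode until the state is $0$.

The undecidability proofs face two difficulties. First, the states from which the environment can force a safety violation form an open set, so the scheduler cannot hold the environment to an exact value. We therefore store the $n$-th configuration of a machine in the endpoints of open intervals at scale $\lambda^n$. Second, every mode is available everywhere, and a dwell-time scheduler may prolong any move. We encode the missing control graph in the shape of the safety polygon.

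Two positive results mark the limits of these theorems. All the problems above are decidable for one variable. In any dimension, they can be solved in exponential time up to an arbitrarily small slack in the specification, with no change to the rates or the dwell time. Hence the largest feasible dwell time can be approximated to any precision, although feasibility of a given dwell time is undecidable.

Planarity, sampling and robustness are each known to restore decidability in other settings. Reachability is decidable for planar piecewise-constant derivative systems [4]. Sampled control is decidable for rectangular automata, and undecidable for more general automata with control graphs and guards [8]. Fränzle [6] studies decidability for robust systems. Earlier undecidability results for models close to ours use guards or local invariants [3], clocks [5], non-convex safety sets [12], or an unbounded lattice [14]. Wojtczak [16] raises the dwell-time question for linear-rate systems, a different model that we do not treat.

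Several ingredients have precedents. Our planar programs are a real-valued relative of the equations over sets of numbers of Jeż and Okhotin [11]. Encoding a counter by $2^{-c}$ is standard for hybrid automata [9], and carrying complements to make a circuit monotone goes back to Goldschlager [7]. The removal of control states in Section 3.3 is inspired by Hopcroft and Pansiot [10], who use three extra dimensions. The rounding in Section 4.2 is a simple form of chairman assignment [15].

Section 2 defines the problems and states the main theorems. Sections 3 and 4 prove the negative and the positive results. Section 5 gives two applications, and Section 6 treats noise in all directions.

## 2. Dwell-Time and Sampled Control Problems

### 2.1 Preliminaries

**Points and Sets.** All input numbers are rational. Polytopes are nonempty, compact and convex, and boxes are axis-parallel. We write $A+B$ for the Minkowski sum and $B_\varepsilon(x)$ for the open Euclidean ball of radius $\varepsilon$ around $x$.

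**Forms.** A *form* is a nonzero rational linear map $\mathbb R^2\to\mathbb R$. Two forms are *parallel* if they are proportional. The coordinate forms are $\pi_1$ and $\pi_2$.

**Two-Counter Machines.** A two-counter machine has increment, decrement, zero-test and halt instructions, and starts with both counters at zero. We assume that it never decrements a zero counter and that the halt instruction loops. Halting is $\Sigma^0_1$-complete [13].

### 2.2 Multi-Mode Systems

**Definition 1 (Bounded-Rate Systems).** A BMS is a tuple $\mathcal H=(M,n,\mathcal R)$, where $M$ is a finite set of modes and each $\mathcal R(m)\subseteq\mathbb R^n$ is a polytope. A mode is *precise* if its rate set is a single point.

In state $x$, the scheduler chooses a move $(m,t)$. The environment then chooses $r\in\mathcal R(m)$, and the next state is $x+tr$. Under *dwell time* we require $t\ge1$, and under *sampling* we require $t\in\{1,2,\dots\}$. Strategies may depend on the whole history.

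The safety set $S$ is a polytope. A move $(m,t)$ is *safe* at $x\in S$ if $x+t\mathcal R(m)\subseteq S$. By convexity, $(m,1)$ is then also safe, and we say that $m$ is *enabled* at $x$. A state with no enabled mode is *dead*.

**Definition 2 (Control Problems).** Let $x_0\in S$ be a starting state and $x_t\in S$ a target.

- *Schedulability* asks whether the scheduler can keep the state in $S$ forever.
- *$\varepsilon$-reachability* asks whether it can force a visit to $B_\varepsilon(x_t)$, with all states up to and including that visit in $S$.
- *Robust reachability* asks whether $\varepsilon$-reachability holds for every $\varepsilon>0$.

**Theorem 1 (Dwell Time).** *From a two-counter machine $\mathcal A$ one can compute a BMS with two variables, a convex polygon $S$, and points $x_0,x_t\in\operatorname{int}(S)$ with the following properties under dwell time.*

1. *If $\mathcal A$ does not halt, the scheduler can visit $x_t$ and stay in $S$ forever.*
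2. *If $\mathcal A$ halts, the environment can force the run out of $S$ before it visits $B_1(x_t)$.*

*Every rate set is a point or a segment $\{\theta v:1-\kappa\le\theta\le1\}$, where $\kappa>0$ can be made arbitrarily small. In particular, schedulability and robust reachability with dwell time are undecidable.*

Under sampling we make the tolerance part of the input, because asking for all tolerances makes uncertain modes useless. Indeed, scale the data to integers. In one uncertain move the environment can make some coordinate a half-integer, and it keeps it so by choosing vertices afterwards.

**Theorem 2 (Sampling).** *Properties 1 and 2 can also be achieved under sampling, with a visit to $B_1(x_t)$ in property 1. Here there are two variables, $S$ is a square, and every rate set is a point or a segment. In particular, schedulability and $\varepsilon$-reachability with sampling are undecidable.*

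**Theorem 3 (One Variable).** *For $n=1$, the four problems named in Theorems 1 and 2 are decidable.*

**Theorem 4 (Slack).** *Under either timing restriction, there is an exponential-time algorithm for the following task. Its input is a BMS with rate sets listed by their vertices, a safety set $S$, a state $x_0\in S$, and $\delta>0$. It either correctly reports that the system is not schedulable in $S$, or returns a strategy that keeps the state within distance $\delta$ of $S$ in the maximum norm. The same holds for reaching a target polytope, with both the target and $S$ relaxed by $\delta$.*

## 3. Undecidability

Both reductions start from one auxiliary game.

### 3.1 Planar Programs

**Definition 3 (Planar Programs).** A *program* has finitely many predicates $X$, each with a form $\varphi_X$ and a finite nonempty set of clauses $X\leftarrow K,\mathcal Y$. The *body* $\mathcal Y$ is a set of predicates, and

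$$K=\{z\in\mathbb R^2:\psi_1(z)<c_1,\dots,\psi_k(z)<c_k\}$$

is a nonempty bounded open polygon. No $\psi_i$, and no $\varphi_Y$ with $Y\in\mathcal Y$, may be parallel to $\varphi_X$.

A *model* assigns a set $[X]\subseteq\mathbb R$ to every predicate so that

$$[X]=\bigcup_{X\leftarrow K,\mathcal Y}\varphi_X\big(\{z\in K:\varphi_Y(z)\in[Y]\text{ for all }Y\in\mathcal Y\}\big).$$

The *proof game* has positions $(X,\xi)$. The environment chooses a clause $X\leftarrow K,\mathcal Y$ and a point $z\in K$ with $\varphi_X(z)=\xi$. The scheduler chooses $Y\in\mathcal Y$, and play continues from $(Y,\varphi_Y(z))$. A player who cannot move loses. The program is *terminating* if there is no infinite play.

Given a model, the environment can preserve the condition $\xi\in[X]$, and the scheduler can preserve its negation. In a terminating program, the environment therefore wins from $(X,\xi)$ if $\xi\in[X]$, and the scheduler wins otherwise.

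**Lemma 5.** *From $\mathcal A$ one can compute a terminating program with a predicate $\mathit{Halt}$ such that the environment wins from $(\mathit{Halt},0)$ if $\mathcal A$ halts, and the scheduler wins otherwise.*

*Proof.* **Step 1: a monotone circuit.** We encode a configuration by variables in $[0,1]$. For each instruction $\ell$, the variable $\chi_\ell$ is $1$ if $\ell$ is current and $0$ otherwise. A counter with value $c$ is stored as $y=2^{-c}$ together with $\bar y=1-y$. For $e\in\{0,1\}$, put

$$A_e(v)=\frac{v+e}{2},\qquad D_e(v)=\max(0,\min(1,2v-e)).$$

An increment maps $(y,\bar y)$ to $(A_0(y),A_1(\bar y))$, and a decrement maps it to $(D_0(y),D_1(\bar y))$. The truth value of $c=0$ is $D_1(y)$, and that of $c>0$ is $D_0(\bar y)$.

The next value of any variable is $\max_\ell\min(\chi_\ell,v_\ell)$, where $v_\ell$ is the value that instruction $\ell$ assigns to it. So one step of $\mathcal A$ is computed by a circuit with gates $\min,\max,A_e,D_e$ and constants $0,1$.

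**Step 2: operations on streams.** Let $0<\lambda\le1/8$ be a rational, to be fixed in Step 4. A *stream* is a set

$$\langle J_n\rangle=\bigcup_{n\ge0}\lambda^nJ_n,$$

where each $J_n$ is an open, possibly empty, subinterval of $(6,12)$. A *term* is a nonempty set of predicates with a common form. Its value is the intersection of their values. We use three constructions on terms whose values are streams.

*Intersection.* The union of two terms with the same form is a term whose value is the intersection of their values.

*Copy.* Let $T_i$ be terms with forms $\psi_i$ not parallel to a form $\varphi$. Let $k_i\in\{1,\lambda\}$, and let $J$ be a possibly empty open interval, called the *seed*. Suppose that $U=J\cup\bigcup_i k_i[T_i]$ is a stream. Introduce predicates $X^-,X^+$ of form $\varphi$, with the following clauses for each $i$:

$$X^-\leftarrow\{k_i\psi_i/2<\varphi<k_i\psi_i,\ \psi_i<100\},\,T_i,$$

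$$X^+\leftarrow\{k_i\psi_i<\varphi<2k_i\psi_i,\ \psi_i<100\},\,T_i.$$

If $J\ne\emptyset$, give both predicates a further clause with empty body. Its polygon is a triangle whose $\varphi$-image is $J$ and whose vertices have distinct $\varphi$-values.

Both $[X^-]$ and $[X^+]$ contain $U$, because the sets $k_i[T_i]$ are open. If the components of $U$ are $\lambda^n(\alpha_n,\beta_n)$, then

$$[X^-]\subseteq\bigcup_n\lambda^n(\alpha_n/2,\beta_n),\qquad [X^+]\subseteq\bigcup_n\lambda^n(\alpha_n,2\beta_n).$$

The intervals $\lambda^n(3,24)$ are pairwise disjoint, so the term $\{X^-,X^+\}$ has value exactly $U$. By copying a second time if necessary, we can give the result any form.

*Combination.* Let $T,T'$ have forms $\pi_1,\pi_2$ and values $\langle J_n\rangle,\langle J'_n\rangle$. Let $X$ have form $(\pi_1+\pi_2)/2$ or $2\pi_1-\pi_2$, and the single clause

$$X\leftarrow\{z_1<3z_2,\ z_2<3z_1,\ z_1<100\},\,T\cup T'.$$

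This polygon contains all pairs from the same scale $\lambda^n$ and no pair from different scales. Hence $[X]$ is $\bigcup_n\lambda^n(J_n+J'_n)/2$ or $\bigcup_n\lambda^n(2J_n-J'_n)$, respectively.

**Step 3: the program.** Represent $v\in[0,1]$ by $I(v)=(9,10+v)$, and a sequence $(v_n)$ by the stream $\langle I(v_n)\rangle$. Then $\min$ is intersection, and $\max$ is union, which a copy provides. The other gates follow from

$$I(A_e(v))=\tfrac12\big(I(v)+(9,10+e)\big),$$

$$2I(v)-(10+e,12)=(6,10+2v-e),$$

$$I(D_e(v))=\big((6,10+2v-e)\cap(9,11)\big)\cup(9,10).$$

For each constant interval $J$ used here, and for $J=(10,11)$, take a term that is a copy of itself with factor $\lambda$ and seed $J$. Its intended value is the constant stream $\langle J\rangle=J\cup\lambda\langle J\rangle$.

For each circuit variable $v$, take a term $T_v$ with intended value $\langle I(v_n)\rangle$, where $v_n$ is the value of $v$ after $n$ steps of $\mathcal A$. Applying the circuit to these terms gives a term with intended value $\langle I(v_{n+1})\rangle$. We define $T_v$ as the copy of this term with factor $\lambda$ and seed $I(v_0)$.

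Assign to each predicate the set that its clauses produce from the intended values of the terms in their bodies. By Step 2, every term then has its intended value, so this assignment is a model.

Finally, give $\mathit{Halt}$ the form $\pi_2$ and one clause with polygon $|z_1|+|z_2|<100$. Its body consists of the terms, of form $\pi_1$, for $\chi_{\mathrm{halt}}$ and for the constant $(10,11)$. Then $0\in[\mathit{Halt}]$ exactly when these two streams meet, that is, when $\mathcal A$ halts.

**Step 4: termination.** The number $N$ of predicates does not depend on $\lambda$. Put $\lambda=6^{-N}$.

The predicate $\mathit{Halt}$ occurs in no body. Inspection of the other polygons shows that a round from $(X,\xi)$ to $(Y,\xi')$ has $\xi'>0$ and $\xi'\ge\xi/6$. If it uses a copy clause with factor $\lambda$, then $\xi'\ge\xi/(2\lambda)$.

Every cycle of predicates uses such a clause. So, once the value is positive, any $N$ consecutive rounds multiply it by at least $6^{-(N-1)}/(2\lambda)=3$. The values are bounded because the polygons are. Hence every play is finite. ∎

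### 3.2 Proof of Theorem 1

We first turn the proof game into a game with one register, and then build that game into a polygon.

**Definition 4 (Register Games).** A *register game* has a bound $B>0$ and finitely many locations, including $\mathit{win}$. Every other location $q$ has a finite nonempty set of *options*. An option $o$ consists of:

- a weight $s_o>0$;
- a compact interval $G_o$ of positive length, its guard;
- a map $f_o(\xi)=a_o\xi+b_o$ with $a_o>2$;
- a successor location $q_o$, with $f_o(G_o)\subseteq[-B,B]$ unless $q_o=\mathit{win}$.

At each location, the largest weight is less than twice the smallest.

In position $(q,x)$, where $|x|\le B$, the environment chooses $h\in[0,1]$. The scheduler chooses an option $o$ of $q$ with $\xi=x+s_oh\in G_o$, and moves to $(q_o,f_o(\xi))$. The scheduler wins on reaching $\mathit{win}$ and loses if no option is available.

**Lemma 6.** *From the program of Lemma 5 one can compute a register game in which the winner of the proof game from $(\mathit{Halt},0)$ wins from $(\mathit{Halt},0)$ in finitely many rounds.*

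*Proof.* For each predicate $X$, add a mirror predicate with form $-\varphi_X$ and the same polygons and bodies. Replacing a body predicate by its mirror changes only the sign with which positions are recorded. The locations are the predicates and $\mathit{win}$. Let $B$ bound the absolute values of all predicate forms on all polygons.

Fix a predicate $X$, with clauses $X\leftarrow K_j,\mathcal Y_j$ for $1\le j\le k$. Let $u$ span $\ker\varphi_X$. Every form $\psi$ of a side or a body predicate of these clauses has $\psi(u)\ne0$. Using mirrors, we arrange that $\varphi_Y(u)>0$ for all body predicates $Y$.

Choose $p$ with $\varphi_X(p)=1$. Adding a large multiple of $u$ to $p$ adds the same large number to all ratios $\psi(p)/\psi(u)$. We may therefore assume that the numbers $s_\psi=\psi(u)/\psi(p)$ are positive and differ by factors less than $2$, and that $\varphi_Y(p)>2$ for all body predicates.

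Let $T$ be large. We let $h$ range over $[0,kT]$, which amounts to multiplying all weights by $kT$. Put $h_j=(j-\frac12)T$ and $z_j=xp+(h-h_j)u$. Then $\varphi_X(z_j)=x$, and

$$\psi(z_j)=\psi(p)\,(\xi-s_\psi h_j),\qquad\text{where }\xi=x+s_\psi h.$$

Define the window $W_{j,\psi}=\{\xi:|\xi-s_\psi h_j|\le\frac34s_\psi T\}$. Clause $j$ contributes two kinds of options.

- For each inequality $\psi<c$ of $K_j$, there is an option with weight $s_\psi$, guard $\{\xi\in W_{j,\psi}:\psi(z_j)\ge c\}$, map $3\xi$, and successor $\mathit{win}$.
- For each $Y\in\mathcal Y_j$, there is an option with weight $s_{\varphi_Y}$, map $f(\xi)=\varphi_Y(z_j)$, guard $f^{-1}([-B,B])$, and successor $Y$.

For large $T$, every guard has positive length and lies in its window. Moreover, $B<s_\psi T/8$ for all $\psi$, and $xp+h'u\in K_j$ with $|x|\le B$ implies $|h'|\le T/8$.

Suppose that $z_j\notin K_j$ for every $j$. Choose $j$ with $|h-h_j|\le T/2$. Then $x+s_\psi h\in W_{j,\psi}$ for all $\psi$, so a violated inequality of $K_j$ gives an option leading to $\mathit{win}$.

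Suppose instead that $z_j\in K_j$. Then $|h-h_i|\ge7T/8$ for $i\ne j$, so no option of another clause is available. The available options lead exactly to the positions $(Y,\varphi_Y(z_j))$ with $Y\in\mathcal Y_j$.

Every $z\in K_j$ with $\varphi_X(z)=x$ equals $z_j$ for some allowed $h$. Thus, apart from choices of $h$ that lose at once, the two games have the same rounds. ∎

We now construct the BMS. Call the locations and options of the register game *nodes*. The safety set will resemble a circular sector with its tip at the bottom. Each node has a short edge near the tip, which holds the register, and a long parallel edge on the rim. A move across the full width between these two edges can start only on the short edge and cannot be prolonged. A second move returns to the tip and applies an affine map to the register.

**Slopes and Ports.** Call $\sigma\in(-1,1)$ *admissible* if $\sigma$ and $\sqrt{1+\sigma^2}$ are rational. Such numbers are dense. We give the nodes distinct admissible slopes $\sigma_q$, and put

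$$\eta_q(z)=z_2-\sigma_qz_1,\qquad c_q=\sqrt{1+\sigma_q^2},$$

$$C=\{z:z_2\ge|z_1|\},\qquad S_0=\{z\in C:\eta_q(z)\le c_q\text{ for all nodes }q\}.$$

The line $\eta_q=c_q$ touches the unit circle in direction $(-\sigma_q,1)$, so it contributes an edge to $S_0$. A rational $w$ is a *port* of $q$ if the ray through $(w,1)$ meets the relative interior of this edge. We denote the meeting point by $P_w$. Every port has $|w|<1$, and $-\sigma_q$ is a port of $q$.

**Lemma 7.** *One can choose the slopes and the following pairwise distinct ports:*

- *a port $w_q<0$ of each location $q$;*
- *for each option $o$ of a location $q$, a port $w_o$ of $q$ and the port $w'_o=-\sigma_o>0$ of $o$;*
- *one further port $w_{\mathrm{start}}$.*

*The choice can be made so that every option $o$ of every location $q$ satisfies*

$$\frac{1-w_o\sigma_q}{1-w_o\sigma_o}\cdot\frac{1-w'_o\sigma_o}{1-w'_o\sigma_{q_o}}=a_o.\tag{1}$$

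*Proof.* At $\sigma_q=\sigma_{q_o}=1$ and $w_o=-1$, the left side is $2(1+\sigma_o^2)/(1+\sigma_o)^2$. This equals $2$ at $\sigma_o=0$, and it exceeds every $a_o$ at some $\sigma^-\in(-1,0)$.

Give the locations distinct admissible slopes close to $1$. By continuity, there is an open interval $U_q$ of negative numbers around each $-\sigma_q$ with the following property. For $w_o\in U_q$, the left side of (1) is below $a_o$ at $\sigma_o=0$ and above $a_o$ at $\sigma_o=\sigma^-$.

Shrink $U_q$ so that its rational points are ports of $q$, whatever slopes in $[\sigma^-,0]$ the options receive. This is possible because the point of tangency for $q$ satisfies the other inequalities with a margin that is uniform over these slopes.

Now treat the options one at a time. Pick an unused value of $w_o$ in $U_q$. The intermediate value theorem gives a real solution $\sigma_o\in(\sigma^-,0)$ of (1). Since $\sigma_o\ne\sigma_q$, the left side is a nonconstant Möbius function of $w_o$. We can therefore move $\sigma_o$ to a nearby unused admissible value and solve (1) for $w_o$. The solution is rational. If the change is small, it is still unused and in $U_q$.

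Finally, pick the remaining ports from the intervals $U_q$. ∎

From now on, "port" means one of these finitely many ports. We choose three large integers $D$, $L$ and $\Lambda$, in this order. The notation $O(1)$ means bounded independently of $\Lambda$.

**Zones.** The upper boundary of $S_0$ has slopes in $(-1,1)$. Hence $P_{w'}-P_w\notin C$ for distinct ports, and clearly $-P_w\notin C$. Choose $\rho>0$ so that all these points have distance greater than $3\rho$ from $C$.

The *hub* is the ball of radius $\rho\Lambda$ around $0$. The *zone* of $w$ is the ball of the same radius around $\Lambda P_w$. These balls are disjoint. A *drop at $w$* is a precise mode whose rate is within $\rho\Lambda$ of $-\Lambda P_w$. Our safety set will lie in $C$, so

$$\text{a drop at }w\text{ is not enabled in the hub or in the zone of another port.}\tag{2}$$

**Intervals and Transfers.** Choose $B'$ so that $B'\ge B+s_o$ and $G_o\subseteq[-B',B']$ for all options. Put $\kappa=1/(D+1)$. Take $D$ so large that $\kappa\|P_w\|<\rho/2$ for all ports, and that the following hold at every location $q\ne\mathit{win}$:

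- **(D1)** The intervals $[-B,B]$ and $sD+[-B',B']$, for the distinct weights $s$ at $q$, are pairwise disjoint.
- **(D2)** The smallest and largest weights at $q$ satisfy $2s_{\min}D-B>s_{\max}D+B'$.

For such a location, put $I_q=[-B,\,s_{\max}D+B']$. For an option $o$, let $\mu_o>0$ be the first factor in (1), and put $I_o=\mu_oG_o$. Let $I_{\mathit{win}}$ be a compact interval of positive length containing all $f_o(G_o)$ with $q_o=\mathit{win}$.

Each option $o$ of $q$ gives two *transfers*:

- from $q$ to $o$ through port $w_o$, with map $x\mapsto\mu_o(x-s_oD)$;
- from $o$ to $q_o$ through port $w'_o$, with map $x\mapsto f_o(x/\mu_o)$.

By (1), the map of any transfer from a node $q$ to a node $q'$ through $w$ has linear coefficient $(1-w\sigma_q)/(1-w\sigma_{q'})$.

**The Safety Set.** Let $g$ be a convex piecewise linear function with $g(x)\ge|x|$, whose two unbounded pieces have slopes $-1$ and $1$. For each node $q$, its graph has an edge $E_q$ of slope $\sigma_q$ and horizontal extent $|I_q|$. Consecutive edges of this kind are separated by an edge of horizontal extent $L$, whose slope is the mean of theirs.

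Identify $E_q$ with $I_q$ by translating the abscissa, and extend this coordinate to the whole line of $E_q$. Define

$$S=\{z:z_2\ge g(z_1)\text{ and }\eta_q(z)\le\Lambda c_q\text{ for all nodes }q\}.$$

For large $\Lambda$, all edges $E_q$ lie in $S$ and in the hub. The minimum $\gamma_q$ of $\eta_q$ on $S$ is attained exactly on $E_q$. We call $\eta_q-\gamma_q$ the *height over $q$*. Its maximum on $S$ is $\Gamma_q=\Lambda c_q-\gamma_q$.

**The Modes.** Put $\omega_w(z)=z_1-wz_2$, which is constant in direction $(w,1)$. There are four groups of modes.

1. *Transfers.* A transfer from $q$ to $q'$ through $w$ has a precise *lift of $q$*, whose rate $v$ satisfies $\eta_q(v)=\Gamma_q$. It also has a drop *aimed at $q'$*, with rate $-(1-\kappa)\Lambda P_w$.

   Along the lines of $E_q$ and $E_{q'}$, the form $\omega_w$ grows at rates $1-w\sigma_q$ and $1-w\sigma_{q'}$. We can therefore fix $\omega_w(v)$, independently of $\Lambda$, so that after a lift from $x\in E_q$ the line of the drop meets the line of $E_{q'}$ at the image of $x$ under the transfer. This determines $v$, and $v=\Lambda P_w+O(1)$.

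2. *Uncertain moves.* For a location $q\ne\mathit{win}$, let $v$ satisfy $\eta_q(v)=\Gamma_q$ and $\omega_{w_q}(v)=0$, so that $v=\Lambda P_{w_q}+O(1)$. Add the *uncertain lift of $q$*, with rate set $\{\theta v:1-\kappa\le\theta\le1\}$. For each weight $s$ at $q$, add a drop aimed at $q$ with rate
   $$-(1-\kappa)\big(v-(D+1)s\,(1,\sigma_q)\big).$$
   Write $\theta=(D+h)/(D+1)$ with $h\in[0,1]$. After a lift from $x\in E_q$, this drop meets the line of $E_q$ at time $\theta/(1-\kappa)\ge1$, at coordinate $x+s(D+h)$.

3. *Start.* Let $x_0$ be the point with coordinate $0$ on $E_{\mathit{Halt}}$, translated by $(1-\kappa)\Lambda P_{w_{\mathrm{start}}}$. Add the drop with rate $-(1-\kappa)\Lambda P_{w_{\mathrm{start}}}$.

4. *Finish.* Let $\ell$ be the ray in direction $(w_{\mathit{win}},1)$ from the right endpoint of $E_{\mathit{win}}$. Every drop aimed at $\mathit{win}$ is parallel to some $(w,1)$ with $w>0>w_{\mathit{win}}$. So its line through any point of $E_{\mathit{win}}$ meets $\ell$. The height of the meeting point over $\mathit{win}$ is at most a constant $H$ independent of $L$ and $\Lambda$.

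   Let $x_t$ be the point of $\ell$ at height $\Gamma_{\mathit{win}}-1$. Let $v_*$ be the vector along $\ell$ with $\eta_{\mathit{win}}(v_*)=\Gamma_{\mathit{win}}-1-H$. Add precise modes with rates $v_*$ and $-v_*$.

For large $\Lambda$, every mode called a drop above is a drop at its port, and $-v_*$ is a drop at $w_{\mathit{win}}$. The points $x_0$ and $x_t$ are interior to $S$. Moreover, $x_0$ lies in the zone of $w_{\mathrm{start}}$, and $B_1(x_t)$ lies in the zone of $w_{\mathit{win}}$.

**Proposition 8.** *If $L$ and then $\Lambda$ are large enough, the following hold.*

*(a) A lift of $q$ is safe exactly when it starts on $E_q$ and lasts one time unit. It then ends in the zone of its port.*

*(b) In the zone of a port, only drops at that port can be enabled. On $E_q$ with $q\ne\mathit{win}$, only lifts of $q$ are enabled.*

*(c) After a safe lift, consider a drop at its port, aimed at $q'$, whose line meets the line of $E_{q'}$ at coordinate $y$. If $y\in I_{q'}$, the scheduler can stop at $y$; when $q'=\mathit{win}$, it can also stop on $\ell$. If $q'\ne\mathit{win}$, every other safe duration ends in a dead state.*

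*Proof.* (a) A lift can increase $\eta_q$ at rate $\Gamma_q$, which is the full range of $\eta_q$ on $S$. This proves necessity. Conversely, let $x\in E_q$. The point $x+v=\Lambda P_w+O(1)$ lies on the line $\eta_q=\Lambda c_q$. It belongs to $S$ for large $\Lambda$, since $P_w$ satisfies all other inequalities of $S_0$ strictly. The points $x+\theta v$ lie in $S$ by convexity, and in the zone by the choice of $\kappa$.

(b) The mode $v_*$ can be enabled only at height at most $H+1$ over $\mathit{win}$. On the part of $S$ in any zone, this height tends to infinity with $\Lambda$. Along the graph of $g$, it grows at least linearly with the horizontal distance from $E_{\mathit{win}}$, at a rate independent of $L$. For large $L$, it therefore exceeds $H+1$ once that distance is at least $L/2$. The claim now follows from (a) and (2).

(c) For the drops of group 2, the stopping time was computed above. A transfer drop reaches $y$, and where applicable $\ell$, at time $1/(1-\kappa)+O(1/\Lambda)>1$.

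Now let $q'\ne\mathit{win}$. After a safe duration $t\ge1$, the state is

$$\big(\theta-t(1-\kappa)\big)\Lambda P_w+O(1),$$

where $\theta=1$ for a transfer. The coefficient $\theta-t(1-\kappa)$ is at most $\kappa$, and the state lies in $C$. So the state lies in the hub, where no drop is enabled.

The coordinate $y$ is within some distance $d$ of $I_{q'}$, where $d$ is independent of $L$ and $\Lambda$. For large $\Lambda$, the drop is parallel to a vector $(\tilde w,1)$ with $|\tilde w|\le\bar w$, where $\bar w<1$ depends only on the ports. Per unit of abscissa, $\omega_{\tilde w}$ grows by at least $1-\bar w$ along the graph of $g$, and by at most $2$ along the line of $E_{q'}$.

Hence the line of the drop crosses the graph exactly once, within horizontal distance $2d/(1-\bar w)$ of $E_{q'}$. Take $L>4d/(1-\bar w)$. The crossing point then lies on no other edge $E_q$, and it lies on $E_{q'}$ only if $y\in I_{q'}$. By the proof of (b), its height over $\mathit{win}$ exceeds $H+1$, and this height increases upwards along the line. So neither a lift nor $v_*$ is enabled at any stopping point other than $y\in I_{q'}$. ∎

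We can now follow the game. From $x_0$, the only safe move leads to coordinate $0$ on $E_{\mathit{Halt}}$. Represent a position $(q,x)$ of the register game by coordinate $x$ on $E_q$. By Proposition 8, a scheduler that avoids unsafe moves and dead states must proceed as follows.

The first transfer of an option $o$ lands in $I_o$ only from coordinates in $s_oD+G_o$. By (D1), $x$ is not such a coordinate, so the scheduler must use the uncertain lift. The environment chooses $h$, and the scheduler chooses a weight $s$. The state returns to $E_q$ at coordinate $sD+\xi$, where $\xi=x+sh$.

A second uncertain lift would be followed by a drop towards a coordinate of at least $2s_{\min}D-B$. This lies outside $I_q$ by (D2). So the scheduler must now use the first transfer of an option $o$. By (D1), this succeeds exactly when $s_o=s$ and $\xi\in G_o$, and it leads to $\mu_o\xi$ on $E_o$. The only continuation is the second transfer, which leads towards $f_o(\xi)$ on $E_{q_o}$. This completes one round of the register game.

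If $\mathcal A$ does not halt, the scheduler follows its winning strategy from Lemma 6 until it makes a drop aimed at $\mathit{win}$. It stops on $\ell$, at height at most $H$, and uses $v_*$ to reach $x_t$. This takes at least one time unit. It then alternates $-v_*$ and $v_*$ forever, for one time unit each, and stays in $S$.

If $\mathcal A$ halts, the environment follows its winning strategy. No option leading to $\mathit{win}$ is ever available, and after finitely many rounds no option is available at all. The scheduler is forced into an unsafe move, and the environment takes the run out of $S$. The zone of $w_{\mathit{win}}$ has not been visited.

The construction is effective. Each parameter must satisfy finitely many conditions in the first-order theory of the reals, and we have shown that rational choices exist, so they can be found by search. Finally, $D$ can be taken arbitrarily large, which makes $\kappa$ arbitrarily small. This proves Theorem 1. ∎

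### 3.3 Proof of Theorem 2

A *square game* has finitely many locations and rules $(q,R,q')$, where $R\subseteq[-1,1]^2$ is a point or a segment. In position $(q,z)$, with $z\in[0,1]^2$, the scheduler chooses a rule from $q$. The environment chooses $r\in R$, and play continues from $(q',z+r)$. The scheduler loses if it has no rule or if $z+r\notin[0,1]^2$. It wins on reaching the location $\mathit{win}$, whose only rule is $(\mathit{win},\{0\},\mathit{win})$.

**Lemma 9.** *From the program of Lemma 5 one can compute a square game and a starting position with $z\in(0,1)^2$, from which the winner of the proof game from $(\mathit{Halt},0)$ wins in finitely many rounds.*

*Proof.* We first work in the whole plane and allow a rule to be guarded by a closed box. Let $Z$ be an open square containing the origin and all polygons of the program. A position $(X,z)$ with $z\in\overline Z$ represents $(X,\varphi_X(z))$. We start from $(\mathit{Halt},(0,0))$.

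Suppose $X$ has $k$ clauses. Choose $u\in\ker\varphi_X$ so long that the squares $\overline Z+ju$, for $0\le j\le k$, are disjoint. A round has three stages.

1. The environment adds a vector from $\{hu:0\le h\le k+1\}$. It can thereby reach every point of $Z+ju$, for $1\le j\le k$, that has the current $\varphi_X$-value.
2. If the point is outside all these open squares, the scheduler may move to $\mathit{win}$. If it lies in $\overline Z+ju$, the scheduler may subtract $ju$ and move to a location for clause $j$.
3. There, with current point $z$, the scheduler either moves to $(Y,z)$ for a body predicate $Y$, or *disputes* an inequality $\psi<c$ of the clause.

For a dispute, fix an open box $Q$ with $\psi(Q)=(c',c)$, where $c'$ is below the minimum of $\psi$ on $\overline Z$. The environment adds a vector from a long segment in $\ker\psi$ centered at $0$. The scheduler may move to $\mathit{win}$ if the result is outside $Q$, and has no move otherwise. If the segment is long enough, the scheduler wins the dispute exactly when $\psi(z)\ge c$.

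Thus the environment must choose a point in the polygon of a clause, and the scheduler must then choose a body predicate. This is the proof game.

All points that can occur lie in the interior of one large square. We take its side to exceed the length of every rate vector, and translate and scale it to $[0,1]^2$. Within it, each guard is a finite union of closed boxes, and we use one rule for each box.

Finally, replace a guard $[a_1,b_1]\times[a_2,b_2]$ by the three translations $-a$, then $a+(1,1)-b$, then $b-(1,1)$, through fresh locations. They restore $z$, and they stay in $[0,1]^2$ exactly when $a\le z\le b$. ∎

It remains to remove the locations. Number them $1,\dots,k$, and put

$$a_q=10q,\qquad N=10(k+1),\qquad \Lambda=10N,\qquad S=[0,\Lambda+1]^2.$$

Represent $(q,z)$ by the state $(a_q,0)+z$. The table lists the modes, each with a necessary condition for being enabled at $y\in S$.

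| Type | Rate set | Necessary condition |
|---|---|---|
| 1, for each rule $(p,R,p')$ | $(\Lambda-a_p,\ \Lambda-a_{p'})+R$ | $y_1\le N,\ y_2\le N$ |
| 2 | $(-\Lambda,\ 0)$ | $y_1\ge\Lambda$ |
| 3, for each location $p''$ | $(\Lambda-N+a_{p''},\ a_{p''}-\Lambda)$ | $y_1\le N,\ y_2\ge\Lambda-N$ |
| 4 | $(-\Lambda/2,\ \Lambda)$ | $y_1\ge\Lambda/2,\ y_2\le1$ |
| 5 | $(N-\Lambda/2,\ -\Lambda)$ | $y_1\ge\Lambda/2-N,\ y_2\ge\Lambda$ |

Every rate has a coordinate of absolute value above $(\Lambda+1)/2$. Under sampling, only duration $1$ can therefore be safe.

At $(a_q,0)+z$, only type 1 can be enabled. Let the scheduler choose the rule $(p,R,p')$, let the environment choose $r\in R$, and put $z'=z+r\in[-1,2]^2$. The new state is

$$(\Lambda+a_q-a_p+z'_1,\ \ \Lambda-a_{p'}+z'_2).$$

Only type 2 can follow. This state lies in $S$ and enables type 2 exactly when $a_q-a_p+z'_1\in[0,1]$, that is, when $p=q$ and $z'_1\in[0,1]$.

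After type 2, only type 3 can follow. It leads to

$$(\Lambda-N+a_{p''}+z'_1,\ \ a_{p''}-a_{p'}+z'_2).$$

Only type 4 can follow. This state lies in $S$ and enables type 4 exactly when $p''=p'$ and $z'_2\in[0,1]$. Types 4 and 5 are then forced, and they lead to $(a_{p'},0)+z'$.

So five moves simulate one round of the square game, and every deviation loses. Put $x_t=(a_{\mathit{win}}+\frac12,\frac12)$. Among the states of $S$ that can occur, $B_1(x_t)$ contains exactly those that represent $\mathit{win}$. From these states the scheduler stays safe forever. Together with Lemmas 5 and 9, this proves Theorem 2. ∎

## 4. Decidability and Complexity

For $W\subseteq S$, let $\operatorname{Pre}(W)$ be the set of $x\in S$ such that $x+t\mathcal R(m)\subseteq W$ for some allowed move $(m,t)$. The winning region for schedulability is the greatest fixed point of $\operatorname{Pre}$.

The winning region for $\varepsilon$-reachability is the least fixed point of

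$$W\mapsto\big(S\cap B_\varepsilon(x_t)\big)\cup\operatorname{Pre}(W).$$

Inside this fixed point, the scheduler can decrease the ordinal stage at which the state entered it. Outside, the environment can keep the state outside.

### 4.1 Proof of Theorem 3

A mode with rate set $\{0\}$ makes schedulability trivial and is useless for reachability. Assume there is none.

Consider dwell time. We claim that $\operatorname{Pre}(W)$ is a union of at most $N$ intervals, for a computable $N$ independent of $W$.

A precise mode contributes the empty set or the intersection of $S$ with a half-line. Now let $\mathcal R(m)$ have length $d>0$. The interval $x+t\mathcal R(m)$ must lie in a component of $W$ of length at least $d$, and there are at most $|S|/d$ such components. For each of them, the set of suitable pairs $(x,t)$ is convex, so its projection is an interval. This proves the claim.

Both winning regions are therefore unions of at most $N+1$ intervals. The system is schedulable exactly when some such union $W\subseteq S$ satisfies $x_0\in W\subseteq\operatorname{Pre}(W)$. Robust reachability holds exactly when, for every $\varepsilon>0$, every such union that contains $S\cap B_\varepsilon(x_t)$ and its own $\operatorname{Pre}$ also contains $x_0$. By quantifying over endpoints, both statements become sentences of the decidable first-order theory of the reals.

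For sampling, scale all data, including $\varepsilon$, to integers. Partition $S$ into integer points and open unit intervals, as in [8]. The cells met by $x+t\mathcal R(m)$ depend only on the cell of $x$, and safe durations are bounded. Both fixed points can thus be computed on finitely many cells. ∎

### 4.2 Proof of Theorem 4

All norms in this proof are maximum norms. Let $\beta$ bound the norms of the rates, and let $V$ be the total number of vertices of the rate sets. Choose the least positive integer $N\ge4\beta V/\delta$.

In the *grid game*, the scheduler chooses a mode $m$ and an integer $k\ge N$. Under sampling, $k$ must be a multiple of $N$. The environment chooses $k$ vertices of $\mathcal R(m)$, with repetition, and the state moves by their sum divided by $N$. The state must stay within $\delta/2$ of $S$.

The states lie in a bounded part of a translated rational lattice, and there are exponentially many. If $m$ has a nonzero vertex, only exponentially many $k$ are safe. Otherwise, $k=N$ suffices. Successor sets can be computed by induction on $k$, so the grid game can be solved in exponential time. We show that each game tracks the other with an error that does not grow over time.

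**From the BMS to the grid game.** Suppose the scheduler wins the BMS game in $S$. It plays the grid game while simulating a BMS run. For each mode $m$, it stores a time $s_m\in[0,1/N)$, initially $0$, and a rate $r_m\in\mathcal R(m)$. The invariant is that the grid state exceeds the simulated state by $\sum_m s_mr_m$.

When the BMS strategy prescribes $(m,t)$, the scheduler plays the least $k$ with $s_m+k/N\ge t$. Since $t\ge1$, we have $k\ge N$. Under sampling, $s_m$ remains $0$ and $k=Nt$.

The grid state moves by $(k/N)r'$ for some $r'\in\mathcal R(m)$. The scheduler gives the simulated run the rate

$$r=\frac{s_mr_m+(k/N)r'}{s_m+k/N},$$

which lies in $\mathcal R(m)$ by convexity. It then replaces $(s_m,r_m)$ by $(s_m+k/N-t,\ r)$, which preserves the invariant. The two states differ by at most $|M|\beta/N\le\delta/2$, so the scheduler wins the grid game.

**From the grid game to the BMS.** Given a winning positional strategy in the grid game, the scheduler runs Algorithm 1.

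> **Algorithm 1: Control by rounding**
>
> 1. Set $y:=x_0$, and set $e(m,v):=0$ for every mode $m$ and vertex $v$ of $\mathcal R(m)$.
> 2. Let $(m,k)$ be the winning grid move at $y$. Apply $m$ for time $k/N$.
> 3. Write the observed rate as a convex combination $\sum_v\theta_vv$. Add $k\theta_v$ to each $e(m,v)$.
> 4. Repeat $k$ times: choose $v$ with the largest $e(m,v)$, subtract $1$ from $e(m,v)$, and add $v/N$ to $y$.
> 5. Return to step 2.

Step 4 is a legal reply of the grid environment, so $y$ stays within $\delta/2$ of $S$ after each round.

Before each subtraction, the numbers $e(m,v)$ for the current mode have positive sum, so the largest is positive. Thus all of them remain above $-1$, and after each round they sum to zero for every mode. It follows that $\sum_{m,v}|e(m,v)|\le2V$.

The true state is $y+\frac1N\sum_{m,v}e(m,v)\,v$. It is within $2V\beta/N\le\delta/2$ of $y$, and hence within $\delta$ of $S$.

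The algorithm reports failure if the grid game is lost, and returns this strategy otherwise. For reachability, the same two simulations apply, with the target of the grid game relaxed by $\delta/2$. ∎

## 5. Applications

### 5.1 The Degree of Schedulability

**Corollary 10.** *Under dwell time or sampling, schedulability is $\Pi^0_1$-complete for every fixed $n\ge2$.*

*Proof.* Hardness follows from Theorems 1 and 2, adding variables of rate zero if $n>2$. For membership, we may assume that no rate set is $\{0\}$, so safe durations are bounded. The sets $W_k=\operatorname{Pre}^k(S)$ are then decreasing and compact, and membership in each is decidable.

A winning state lies in every $W_k$. Conversely, suppose $x$ lies in every $W_k$, and choose for each $k$ a move from $x$ into $W_k$. Along a subsequence, the mode is constant and the durations converge. The limit move leads into $\bigcap_kW_k$. So this intersection is the winning region. ∎

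### 5.2 The Largest Dwell Time

Let $x_0\in\operatorname{int}(S)$. Let $\tau^*$ be the supremum of all $\tau>0$ for which the system is schedulable with durations at least $\tau$, and put $\tau^*=0$ if there is none.

**Corollary 11.** *One can decide whether $\tau^*$ is finite and, if it is, compute it to any prescribed precision.*

*Proof.* If some rate set is $\{0\}$, then $\tau^*=\infty$. Otherwise, the bound on safe durations bounds $\tau^*$.

Translate so that $x_0=0$. Dwell time $\tau$ in $S$ is equivalent to dwell time $1$ in $S/\tau$. Given $0<\tau'<\tau$, choose $\delta$ so that the $\delta$-neighborhood of $S/\tau$ lies in $S/\tau'$. Theorem 4 then certifies either $\tau^*\le\tau$ or $\tau^*\ge\tau'$. Repeated trisection gives the required precision. ∎

## 6. Generalized Models

The systems of Section 3 contain precise modes, and their uncertain modes vary in only one direction. From three variables on, noise in all directions does not restore decidability.

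**Theorem 12.** *Under dwell time or sampling, schedulability is undecidable for BMS with three variables in which every rate set has nonempty interior.*

*Proof.* Take a planar instance from Section 3, translated so that $0\in S\subseteq[-\rho,\rho]^2$ for some rational $\rho$. Let $t_{\max}$ bound its safe durations, and put

$$L=2\rho+4,\qquad y_0=L+7,\qquad Y=y_0+t_{\max}+3.$$

Let $P=\{(z,y):\|z\|_\infty\le y\le1\}$. The new safety set is $S'=(S\times\{0\})+YP$, and the starting state is $(x_0,0)$. Replace each rate set by $(\mathcal R(m)\times\{0\})+P$. Add eight modes with rate sets $(\pm L,\pm L,\pm2)+[-1,1]^3$.

None of the added modes is enabled at $y=0$. In the other modes, the environment can keep $y=0$ while choosing any original rate. So a winning strategy in the new system gives one in the planar system.

Conversely, suppose the scheduler wins in the plane. While $y<y_0$, it splits each observed rate into an original rate and an element of $P$, and follows the planar strategy on the original rates. The state stays in $S'$.

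Once $y\ge y_0$, the scheduler uses only the added modes, for one time unit each. It chooses signs that move each $z_i$ towards $0$, and it moves $y$ down if $y>y_0$ and up otherwise. Then $y$ stays in $[y_0-3,Y]$. From $|z_i|\le y+\rho$, the next state $(z',y')$ satisfies

$$|z'_i|\le\max(y+\rho-L+1,\ L+1)\le y-3\le y'.$$

Since $0\in S$, this state lies in $S'$. So the scheduler wins. ∎

We do not know whether Theorem 12 holds for two variables.
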